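\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Solid angles of random cones in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Sd}{{\mathbb S}^{d-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\maketitle

\begin{abstract}
We study the solid angle of the random cone $\{x\in\R^d:Gx\in K\}$, where $K\subset\R^n$ is a closed convex cone and $G$ is a Gaussian matrix. If $K$ is an orthant, this is, after conditioning, the typical cone of an isotropic conical tessellation by $n$ hyperplanes, for which Hug and Schneider computed first and second moments. We assume only that $n=O(d)$ and that $K$ has solid angle $e^{-O(d)}$. We determine the moments of all positive real orders, up to a factor $e^{o(d)}$, by a variational formula in one real variable. Below the threshold at which the random cone degenerates, we also determine the typical value of the solid angle. This extends the Gardner formula, proved by Shcherbina and Tirozzi for orthants, to general convex cones. For the typical cone of a conical tessellation we obtain, at every ratio $n/d$, the spectrum of cell sizes that Engel and Weigt found by the replica method.
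\end{abstract}

\section{Introduction}\label{sec1}

Integral geometry provides the expectations of many functionals of random convex sets, and in fortunate cases also their second moments. In high dimensions, this information says little about the distribution of a volume. The volume then varies on an exponential scale, and moments of different orders are carried by different exceptional realizations. To describe the distribution on this scale, one needs the moments of all real orders, in particular those of order less than one. These are not integrals over finite point configurations, so that integral-geometric formulas do not apply to them directly.

The random set that motivates this paper is the Schl\"afli cone $S_n$. Let $n$ independent isotropic hyperplanes through the origin dissect $\R^d$, and choose one of the resulting cones uniformly at random. The model goes back to Cover and Efron \cite{CE67}. Hug and Schneider \cite{HS16} found the expectations of a large family of functionals of $S_n$ and all mixed second moments of its total face contents, among them the second moment of its solid angle $V_d(S_n)$. Expectations for lower-dimensional faces were obtained in \cite{KT21}. The behaviour of expectations in high dimensions was investigated in \cite{HS22}, \cite{GKT22}, and distributional results obtained by Gale duality, including limit theorems for face numbers, are found in \cite{Kab26}.

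We treat a more general model. Let $K\subset\R^n$ be a closed convex cone, let $G$ be an $n\times d$ matrix with independent standard Gaussian entries, and put $G^{-1}K:=\{x\in\R^d:Gx\in K\}$. For the orthant $K=\R^n_+$, this cone, conditioned on being different from $\{0\}$, is distributed as $S_n$. For the cone of positive semidefinite matrices, it is a random spectrahedral cone. Amelunxen, Lotz, McCoy and Tropp \cite{ALMT14} have shown that the statistical dimension of $K$ decides \emph{whether} $G^{-1}K$ is nontrivial. We determine \emph{how large} it is.

Let $\gamma_n$ be the standard Gaussian measure on $\R^n$ and $g$ a random vector with this distribution. Suppose that $n=O(d)$ and $\gamma_n(K)\ge e^{-O(d)}$. Our main result, Theorem \ref{T7.1}, says that for every $q>0$, uniformly in $K$,
\begin{equation}\label{1.1}
\log\E V_d(G^{-1}K)^q=\mathop{\rm ext}_{t\ge0}\Big\{\log\E\gamma_n(K-\sqrt t\,g)^q+\frac d2\log\frac{1+qt}{(1+t)^q}\Big\}+o(d).
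\end{equation}
Here ext is a minimum for $q\le1$ and a maximum for $q\ge1$. No smoothness, symmetry or product structure of $K$ is assumed. Formula (\ref{1.1}) also holds beyond the threshold, where $G^{-1}K=\{0\}$ with high probability. Below the threshold, Theorem \ref{T8.1} shows that $\log V_d(G^{-1}K)$ is concentrated, up to $o(d)$, at
\begin{equation}\label{1.2}
\min_{t\ge0}\Big\{\E\log\gamma_n(K-\sqrt t\,g)+\frac d2\big(t-\log(1+t)\big)\Big\}.
\end{equation}
For the Schl\"afli cone, Corollary \ref{C7.1} gives the exponential rates of all positive moments and the corresponding large deviation probabilities, for every limit of $n/d$.

For the orthant, these questions have a long history in statistical physics, where $G^{-1}\R^n_+$ is the solution set of the spherical perceptron. In that case, (\ref{1.2}) is the formula of Gardner \cite{Gar88} with zero margin. It was proved by Shcherbina and Tirozzi \cite{ST03}; see also Talagrand \cite{Tal11}. Recent extensions allow random margins \cite{CE26}, or arbitrary bounded continuous potentials in place of the constraints \cite{OAI26}. All these results concern typical values in models given by $n$ separate scalar constraints. The distribution of the cell sizes was studied with the non-rigorous replica method by Engel and Weigt \cite{EW96}, \cite{WE97}, following Monasson and O'Kane \cite{MO94}. Up to normalization, their replica symmetric expression is the case $K=\R^n_+$ of (\ref{1.1}). The typical size of the cell that contains a fixed direction, which corresponds to the derivative at $q=1$, follows from \cite{BKMMZ19}. We are not aware of an earlier proof of (\ref{1.1}) for the whole range of $q$, even for the orthant, or of (\ref{1.2}) for general cones.

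Our proof does not add constraints one at a time, as the cavity method does. It compares $\log V_d(G^{-1}K)$ with the maximum of a random functional of the possible positions of the barycentre. Such functionals originate with Thouless, Anderson and Palmer, and for the perceptron with M\'ezard \cite{Mez89}. The use of many replicas to bound a volume by such a functional follows Subag \cite{Sub24}. Gordon's comparison theorem was applied to the perceptron, also in exponential form, by Stojnic \cite{Sto13}. Conditioning on a critical point, and counting critical points by the Kac--Rice formula, are familiar from \cite{Bol19}, \cite{FMM21}. What allows us to combine these tools for an arbitrary cone is a concavity property, Lemma \ref{L2.1}. It is a non-symmetric relative of the (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM04}, and we prove it by their method. It shows that a critical point gives the global maximum, so that a first moment computation suffices where one would expect to need a second moment.

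All our results are on the exponential scale. Moreover, the distribution of $S_n$ involves an average over the tessellation, and we do not determine the number of cells of each size in a single realization.

Section \ref{sec2} introduces the functionals of $K$ and proves the concavity property, and Section \ref{sec3} describes the random cones and the variational formula. Sections \ref{sec4} and \ref{sec5} prepare the upper bound and Section \ref{sec6} the lower bound; the strategy is explained at the beginning of Sections \ref{sec4} and \ref{sec6}. The moments are obtained in Section \ref{sec7} and the typical value in Section \ref{sec8}.

\section{Gaussian functionals of convex cones}\label{sec2}

We write $\ip{\cdot}{\cdot}$ and $|\cdot|$ for the Euclidean scalar product and norm, $\omega_d$ for the surface area of the unit sphere $\Sd$, and $\phi_n$ for the density of $\gamma_n$. The solid angle of a closed convex cone $K\subset\R^n$ is $V_n(K)=\gamma_n(K)$. Symmetric matrices are ordered as quadratic forms.

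We use three facts on log-concave functions. First, their marginals are log-concave (Pr\'ekopa's theorem). Second, if a probability measure $\mu$ has a log-concave density with respect to a Gaussian measure with covariance matrix $tI$, then
\begin{equation}\label{2.1}
\Var_\mu h\le t\int|\nabla h|^2\,\D\mu .
\end{equation}
For both, see \cite{BL76}. Third, a log-concave probability density $p$ on $\R^n$ with barycentre $0$ and covariance matrix at most $tI$ satisfies
\begin{equation}\label{2.2}
p(0)\ge(2\pi et)^{-n/2},\qquad \sup p\le e^np(0).
\end{equation}
The first estimate holds because $\log p(0)\ge\int p\log p$ by Jensen's inequality, and Gaussian densities maximize the entropy. The second is due to Fradelizi \cite{Fra97}.

From now on, $K\ne\R^n$ is a closed convex cone with interior points. For $u\in\R^n$ let
$$ f(u):=\gamma_n(K-u)=\Prob(u+g\in K), $$
and let $\mu_u$ be the distribution of $u+g$ under the condition $u+g\in K$. We denote its barycentre by $z=z(u)$ and its covariance matrix by $\Sigma$, and we put
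$$ \ell:=z-u,\qquad \kappa:=\ip{z}{\ell}. $$
The function $\log f(u)+|u|^2/2$ is the logarithmic Laplace transform of the restriction of $\gamma_n$ to $K$. It has gradient $z$ and Hessian $\Sigma$, and $u\mapsto z$ is a diffeomorphism of $\R^n$ onto ${\rm int}\,K$. We may therefore regard $\ell,\Sigma,\kappa$ as functions of either $u$ or $z$. By (\ref{2.1}),
\begin{equation}\label{2.3}
\nabla\log f=\ell,\qquad \nabla^2\log f=\Sigma-I,\qquad 0<\Sigma\le I .
\end{equation}
In particular, $\ell$ is $1$-Lipschitz in $u$. The log-concave function $f$ does not attain its supremum $1$, hence $\ell\ne0$ everywhere.

The central functional of this paper is
$$ \varphi(z):=\inf_{u\in\R^n}\big\{\log f(u)+\tfrac12|z-u|^2\big\},\qquad z\in\R^n. $$
The choice $u=z$ shows that $\varphi\le0$. If $z\notin{\rm int}\,K$, then $\varphi(z)=-\infty$, as one sees by letting $u$ tend to infinity along a vector that separates $z$ from $K$. The expression in braces is convex in $u$, so for $z=z(u)$ the infimum is attained at $u$. It follows that
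\begin{equation}\label{2.4}
\varphi(z)=\log f(u)+\tfrac12|\ell|^2,\qquad \nabla\varphi(z)=\ell,\qquad H:=-\nabla^2\varphi(z)=\Sigma^{-1}-I\ge0 .
\end{equation}
Thus $\varphi$ is concave, and
\begin{equation}\label{2.5}
\log f(u)=\max_z\big\{\varphi(z)-\tfrac12|z-u|^2\big\}.
\end{equation}
After translation by $-z$, the measure $\mu_u$ has the density
\begin{equation}\label{2.6}
p_z(y):={\bf 1}_K(z+y)\,\phi_n(y)\,e^{-\ip{\ell}{y}-\varphi(z)} .
\end{equation}
It is log-concave, with barycentre $0$ and covariance matrix $\Sigma\le I$.

Now we use that $K$ is a cone. For a polynomial $\xi$, the integral $\int_K\xi(\tau x)e^{-|\tau x-u|^2/2}\tau^n\,\D x$ does not depend on $\tau>0$. With $Q(x):=\ip{x}{x-u}$, differentiation at $\tau=1$ gives
$$ \int(Q-n)\,\xi\,\D\mu_u=\int\ip{x}{\nabla\xi(x)}\,\mu_u(\D x). $$
The choice $\xi=1$ yields
\begin{equation}\label{2.7}
\kappa=\tr(I-\Sigma)\in[0,n].
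\end{equation}
The choices $\xi=\ip{\zeta}{\cdot}$, with $\zeta\in\R^n$, and $\xi=Q$ yield
\begin{equation}\label{2.8}
{\rm Cov}_{\mu_u}(Q,\ip{\zeta}{\cdot})=\ip{\zeta}{z},\qquad \Var_{\mu_u}Q=2\,\tr\Sigma+\ip{z}{z+\ell}.
\end{equation}
Taking $\zeta=\ell$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{2.9}
\kappa^2\le\big(2n+\ip{z}{z+\ell}\big)\ip{\ell}{\Sigma\ell}.
\end{equation}

\begin{lemma}\label{L2.1}
The function $(z,s)\mapsto\varphi(e^sz)$ is concave on ${\rm int}\,K\times\R$. Further, $\kappa>0$ everywhere, and $|\ell|^2\ge1/2$ at $u=0$.
\end{lemma}

\begin{proof}
We first show that every polynomial $h$ satisfies
\begin{equation}\label{2.10}
\Var_\mu h\le\frac12\int|\nabla h-a|^2\,\D\mu+|a|^2,\qquad a:=\int\nabla h\,\D\mu,
\end{equation}
for $\mu=\mu_u$. This measure is the limit, with all moments, of the probability measures with densities proportional to $f(jx)\phi_n(x-u)$, as $j\to\infty$. Hence we may assume that $\mu$ has a density $e^{-\Psi}$ with $\Psi$ smooth and $\nabla^2\Psi\ge I$.

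Let ${\mathcal L}:=\Delta-\ip{\nabla\Psi}{\nabla}$, let $\chi$ be smooth with compact support, and put $b:=\int\nabla\chi\,\D\mu$. Integration by parts and (\ref{2.1}), applied to the partial derivatives of $\chi$, give
$$ \int({\mathcal L}\chi)^2\,\D\mu\ge\int\big(\|\nabla^2\chi\|_{\rm HS}^2+|\nabla\chi|^2\big)\,\D\mu\ge2\int|\nabla\chi-b|^2\,\D\mu+|b|^2 . $$
Therefore,
$$ -\int\big(2h\,{\mathcal L}\chi+({\mathcal L}\chi)^2\big)\,\D\mu\le2\int\big(\ip{\nabla h-a}{\nabla\chi-b}-|\nabla\chi-b|^2\big)\,\D\mu+2\ip ab-|b|^2, $$
and this is at most the right side of (\ref{2.10}). The functions ${\mathcal L}\chi$ are dense in the space of functions in $L^2(\mu)$ with mean zero (see \cite{CFM04}). So the supremum of the left side over $\chi$ is $\Var_\mu h$, and (\ref{2.10}) follows.

We apply (\ref{2.10}) to $h=Q-\ip{\zeta}{\cdot}$. Here $a=z+\ell-\zeta$ and $\nabla h-a=2(x-z)$. By (\ref{2.8}), the terms $2\,\tr\Sigma$ on both sides cancel, and what remains is
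\begin{equation}\label{2.11}
2\ip{\ell}{\zeta}-\kappa-|\ell|^2\le\ip{\zeta}{(I-\Sigma)\zeta}\qquad\mbox{for all }\zeta\in\R^n .
\end{equation}
By (\ref{2.7}), the right side is at most $\kappa|\zeta|^2$. The choice $\zeta=\ell$ now shows that $\kappa>0$. At $u=0$ we have $\kappa=|\ell|^2$, and the choice $\zeta=2\ell$ shows that $\kappa\ge1/2$.

Since $\ip{\zeta}{H\zeta}=\max_{\zeta'}\{\ip{\zeta'}{(I-\Sigma)\zeta'}-|\zeta'-\zeta|^2\}$, inequality (\ref{2.11}) for $\zeta'=\zeta+\ell$ gives
\begin{equation}\label{2.12}
2\ip{\ell}{\zeta}-\kappa\le\ip{\zeta}{H\zeta}.
\end{equation}
For $y\in\R^n$ and $s\in\R$, put $\zeta=y+sz$. The second derivative of $\tau\mapsto\varphi(e^{\tau s}(z+\tau y))$ at $\tau=0$ is
$$ -\ip{\zeta}{H\zeta}+2s\ip{\ell}{\zeta}-s^2\kappa, $$
which is nonpositive by (\ref{2.12}). This proves that the Hessian of our function is negative semidefinite at each point $(z,0)$. The other points are reduced to these by rescaling $z$.
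\end{proof}

Since $\frac{\D}{\D s}\varphi(e^sz)=\kappa(e^sz)$, the function $\varphi$ increases along rays. The tangent inequality for the concave function of Lemma \ref{L2.1} at $(z,0)$, evaluated at $(e^{-s}z',s)$, reads
\begin{equation}\label{2.13}
\varphi(z')\le\varphi(z)+e^{-s}\ip{\ell}{z'}+(s-1)\kappa\qquad\mbox{for all }z'\in\R^n,\ s\in\R,
\end{equation}
where $\ell$ and $\kappa$ are taken at $z$.

\section{Random cones and the variational formula}\label{sec3}

Let $G$ be an $n\times d$ standard Gaussian matrix, and write
$$ Z:=V_d(G^{-1}K)=\gamma_d(\{x\in\R^d:Gx\in K\}). $$
The hyperplanes orthogonal to the rows of $G$ are independent and isotropic. Almost surely, they dissect $\R^d$ into $C(n,d)=2\sum_{r=0}^{d-1}\binom{n-1}{r}$ cones, the set of which we denote by ${\mathcal F}_d$ (see \cite{HS16}). These cones are the sets $G^{-1}K\ne\{0\}$, where $K$ runs through the $2^n$ orthants. By symmetry, for $K=\R^n_+$ and $q>0$,
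\begin{equation}\label{3.1}
C(n,d)\,\E V_d(S_n)^q=\E\sum_{D\in{\mathcal F}_d}V_d(D)^q=2^n\,\E Z^q .
\end{equation}

We fix a number $B>0$ and call $K$ \emph{admissible} if
$$ n\le Bd\qquad\mbox{and}\qquad V_n(K)\ge e^{-Bd}. $$
All cones $K$ below are admissible, and $d$ is sufficiently large. The letters $c,C$ denote positive constants that may change from line to line. These constants, and the $O$- and $o$-terms, may depend on $B$ and on the fixed parameters $q,T,\beta$ that appear later, but not on $n$ or $K$.

For $q,t\ge0$ we define
$$ A_q(t):=\log\E f(\sqrt t\,g)^q,\qquad R_q(t):=A_q(t)+\frac d2\log\frac{1+qt}{(1+t)^q}, $$
$$ R_*(t):=\E\log f(\sqrt t\,g)+\frac d2\big(t-\log(1+t)\big). $$
Since $f\le1$ and $\E f(\sqrt t\,g)=V_n(K)$, we have
\begin{equation}\label{3.2}
-\max\{1,q\}\,Bd\le A_q(t)\le0 .
\end{equation}

For $t>0$, let $\pi=\pi_{q,t}$ be the probability measure on $\R^n$ with density proportional to $f(u)^qe^{-|u|^2/2t}$. It satisfies (\ref{2.1}). We put
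$$ J:=\int|\ell|^2\,\D\pi,\qquad\bar\kappa:=\int\kappa\,\D\pi . $$
Integration by parts, (\ref{2.3}) and (\ref{2.7}) give $\int\ip u\ell\,\D\pi=t(qJ-\bar\kappa)$. On the other hand, $\ip u\ell=\kappa-|\ell|^2$. Hence,
\begin{equation}\label{3.3}
(1+t)\bar\kappa=(1+qt)J .
\end{equation}
From $A_q'(t)=\frac q{2t}\int\ip u\ell\,\D\pi$ and the corresponding formula for $\E\log f(\sqrt t\,g)$ we obtain
\begin{equation}\label{3.4}
R_q'(t)=\frac{q(q-1)}{2(1+t)}\Big(J-\frac{dt}{1+qt}\Big),\qquad R_*'(t)=-\frac{J-dt}{2(1+t)},
\end{equation}
where $J$ refers to $\pi_{0,t}$ in the second equation.

\begin{definition}
Let $q\ge0$. A number $t>0$ is \emph{$q$-balanced} if $J=dt/(1+qt)$ or, equivalently, if $\bar\kappa=dt/(1+t)$.
\end{definition}

\begin{lemma}\label{L3.1}
The function $R_q$ attains its minimum if $0<q<1$, and its maximum if $q>1$. Each point where this happens is $q$-balanced and is bounded by a constant depending only on $q$ and $B$.
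\end{lemma}

\begin{proof}
As $t\to\infty$, the function $\log[(1+qt)/(1+t)^q]$ tends to $+\infty$ if $0<q<1$ and to $-\infty$ if $q>1$. Together with (\ref{3.2}), this gives the existence and the bound. As $t\to0$, we have $J\to|\ell(0)|^2>0$. By (\ref{3.4}), an extremal point is therefore positive and $q$-balanced.
\end{proof}

\begin{lemma}\label{L3.2}
Let $q\ge0$ and $T>0$ be fixed, and let $t\le T$ be $q$-balanced. Then $t\ge c/d$ and $|\int\log f\,\D\pi|\le Cd$. There is a Borel set $U$ with $\pi(U)\ge1/2$ on which
$$ \Big|\log f-\int\log f\,\D\pi\Big|\le C\sqrt d,\qquad \big||\ell|^2-J\big|\le Ct\sqrt d,\qquad|\kappa-\bar\kappa|\le Ct\sqrt d,\qquad|u|^2\le Ctd . $$
\end{lemma}

\begin{proof}
Integration by parts gives $\int|u|^2\,\D\pi=t(n+q\int\ip u\ell\,\D\pi)\le t(n+q\bar\kappa)\le Ctd$. Also $J\le td$. By Lemma \ref{L2.1}, we have $2^{-1/2}\le|\ell(0)|\le|\ell(u)|+|u|$, and integration shows that $td\ge c$. By (\ref{2.3}),
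$$ 0\ge\log f(u)\ge\log V_n(K)+\ip{\ell(0)}{u}-\tfrac12|u|^2, $$
and $|\ell(0)|^2=\kappa(0)\le n$. This bounds $\int\log f\,\D\pi$.

The gradients of $\log f$, $|\ell|^2$ and $\kappa$ with respect to $u$ have lengths at most $|\ell|$, $2|\ell|$ and $2|\ell|+|u|$. By (\ref{2.1}), the variances of these functions under $\pi$ are at most $Cd$, $Ct^2d$ and $Ct^2d$. The inequalities of Chebyshev and Markov now give $U$.
\end{proof}

\section{A variational bound}\label{sec4}

Suppose that the Gaussian measure restricted to $G^{-1}K$ is described, after rescaling, by a barycentre $m$ and by fluctuations of length one around it. The images of the fluctuations under $G$ should look like standard Gaussian vectors with average zero. The logarithmic probability that they carry $Gm$ into $K$ is then $\varphi(Gm)$ per fluctuation. The remaining contribution is the measure of the directions at the appropriate angle from $m$. This suggests comparing $\log Z$ with
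$$ W:=\sup_{m\in\R^d}\Big\{\varphi(Gm)-\frac d2\log(1+|m|^2)\Big\}\in[-\infty,0]. $$
We show here that $W$ is an upper bound, outside an event whose probability has an arbitrarily large exponential rate. The exponential moments of $W$ are estimated in the next section.

\begin{proposition}\label{P4.1}
For all $\eps,L>0$ and $d\ge d_0(B,\eps,L)$,
$$ \Prob\big(Z>\max\{e^{W+\eps d},e^{-Ld}\}\big)\le e^{-Ld}. $$
\end{proposition}

\begin{proof}
Fix an integer $k\ge2$ and put $\eta:=1/k$. For $v\in(0,1]$, consider the $k\times k$ matrix $\Gamma_v:=vI+(1-v){\bf 1}{\bf 1}^\top$. Let ${\mathcal X}_v$ be the set of all $(x_1,\dots,x_k)\in(\R^d)^k$ for which the matrix $\Gamma=(\ip{x_a}{x_b}/d)_{a,b}$ satisfies
$$ (1-\eta)\Gamma_v\le\Gamma\le(1+\eta)\Gamma_v . $$
For such a tuple, put $m:=((1+\eta)vd)^{-1/2}k^{-1}\sum_ax_a$. Then
\begin{equation}\label{4.1}
1+|m|^2\le(1+1/k)/v .
\end{equation}
We define
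$$ Y_v:=\int_{{\mathcal X}_v}{\bf 1}\{Gx_1,\dots,Gx_k\in{\rm int}\,K\}\,e^{-(k-1)\varphi(Gm)}\,\gamma_d^k(\D(x_1,\dots,x_k)). $$

First we bound $Y_v$ from below for a suitable $v$. Fix $G$ with $Z\ge e^{-Ld}$. We may assume that $G^{-1}(\partial K)$ is a null set, since this holds almost surely. Let $\mu$ be the measure $\gamma_d$ conditioned on $G^{-1}K$, and let $v'd$ be the trace of its covariance matrix. Since $G^{-1}K$ is a cone, $|x|^2$ has a $\chi^2_d$ distribution under $\mu$. So the barycentre of $\mu$ has squared length $(1-v')d$, and the entropy of $\mu$ is $\frac d2\log(2\pi e)+\log Z$. The entropy is at most $\frac d2\log(2\pi ev')$, hence $v'\ge e^{-2L}$.

Under $\mu^k$, the matrix $\Gamma$ has expectation $\Gamma_{v'}$, and by (\ref{2.1}) its entries have variance $O(1/d)$. Consequently, there is a finite set ${\mathcal V}\subset(0,1]$, depending only on $k$ and $L$, such that $\mu^k({\mathcal X}_v)\ge1/2$ for some $v\in{\mathcal V}$, if $d$ is large. For this $v$, the definition of $W$ and (\ref{4.1}) give
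\begin{equation}\label{4.2}
Y_v\ge\tfrac12Z^ke^{-(k-1)W}v^{(k-1)d/2}e^{-d/2}.
\end{equation}

Next we bound $\E Y_v$. For a tuple in ${\mathcal X}_v$, put $y_a:=((1+\eta)vd)^{-1/2}Gx_a$. Their mean is $\bar y=Gm$. The vector $(y_1,\dots,y_k)$ is Gaussian, and its density is at most $((1+\eta)/(1-\eta))^{kn/2}\le3^n$ times the centred Gaussian density with covariance matrix $v^{-1}\Gamma_v\otimes I_n$. Under the latter distribution, $(y_a-\bar y)_a$ is independent of $\bar y$, and is distributed as $k$ independent standard Gaussian vectors conditioned on having sum zero. On the set where the sum is zero, the factors $e^{-\ip{\ell}{\cdot}}$ in (\ref{2.6}) cancel. Given $\bar y=z\in{\rm int}\,K$, the probability that all $y_a$ lie in $K$ is therefore
$$ e^{k\varphi(z)}\frac{p_z^{*k}(0)}{\phi_n^{*k}(0)}\le e^{k\varphi(z)}(2\pi k)^{n/2}\sup p_z\le(e\sqrt k)^ne^{(k-1)\varphi(z)}, $$
by (\ref{2.2}) and $p_z(0)=(2\pi)^{-n/2}e^{-\varphi(z)}$. Thus $\E Y_v\le(3e\sqrt k)^n\gamma_d^k({\mathcal X}_v)$.

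On ${\mathcal X}_v$, the density of $\gamma_d^k$ with respect to the centred Gaussian measure with covariance matrix $\Gamma_v\otimes I_d$ is
$$ (\det\Gamma_v)^{d/2}\exp\Big(\frac d2\big(\tr\Gamma_v^{-1}\Gamma-\tr\Gamma\big)\Big)\le(kv^{k-1})^{d/2}e^d . $$
This bounds $\gamma_d^k({\mathcal X}_v)$. By Markov's inequality, with probability at least $1-e^{-Ld}$, we have $Y_v\le e^{(L+1)d}\,\E Y_v$ for all $v\in{\mathcal V}$. If in addition $Z\ge e^{-Ld}$, then (\ref{4.2}) yields
$$ (k-1)(\log Z-W)\le(2L+C\log k)\,d, $$
where $C$ depends only on $B$. It remains to choose $k$ large.
\end{proof}

\section{Exponential moments}\label{sec5}

In this section, $q>0$. For $r,\rho>0$ we put
$$ W(r):=\sup_{|m|=r}\varphi(Gm),\qquad\varphi^\rho(u):=\sup_z\Big\{\varphi(z)-\frac{|z-u|^2}{2\rho}\Big\}, $$
$$ F(r,\rho):=\log\E e^{q\varphi^\rho(rg)}\in(-\infty,0]. $$

\begin{lemma}\label{L5.1}
For all $r,\rho>0$,
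$$ \E e^{qW(r)}\le e\,\big(1-F(r,\rho)\big)\,e^{F(r,\rho)}\Big(1+\frac{qr^2}{\rho}\Big)^{d/2}. $$
\end{lemma}

\begin{proof}
We use Gordon's comparison theorem \cite{Gor85} in the following form. Let $(X_{ij})$ and $(Y_{ij})$ be finite centred Gaussian families with $\E X_{ij}X_{i'j'}\ge\E Y_{ij}Y_{i'j'}$ for all indices, with equality if $i=i'$. Then, for all constants $c_{ij}$, the random variable $\max_i\min_j(X_{ij}+c_{ij})$ is stochastically dominated by $\max_i\min_j(Y_{ij}+c_{ij})$.

For $\sigma>0$, let $\psi(u):=\sup_z\{\varphi(z)-\sigma|z-u|\}$. Then $\varphi\le\psi\le0$, and $\psi$ is concave and $\sigma$-Lipschitz. So $\psi$ is the infimum of countably many affine functions $\ip{\lambda}{\cdot}+c_\lambda$ with $|\lambda|\le\sigma$. Let $g_0\in\R$ and $g'\in\R^d$ be further independent standard Gaussian variables, and for $\theta\in\Sd$ put
$$ X_{\theta\lambda}:=r\ip{\lambda}{G\theta}+r\sigma g_0,\qquad Y_{\theta\lambda}:=r\ip{\lambda}{g}+r\sigma\ip{\theta}{g'}. $$
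The difference of the covariances is $r^2(\sigma^2-\ip{\lambda}{\lambda'})(1-\ip{\theta}{\theta'})$. It is nonnegative and vanishes for $\theta=\theta'$. Gordon's theorem and a passage to the limit from finite index sets give
$$ e^{(qr\sigma)^2/2}\,\E e^{qW(r)}\le\E e^{q\psi(rg)}\;\E e^{qr\sigma|g'|}. $$
With $\vartheta:=qr^2/(\rho+qr^2)$ we have $qr\sigma|g'|\le\vartheta|g'|^2/2+(qr\sigma)^2/(2\vartheta)$. Writing $a:=q\sigma^2/2$, we get
\begin{equation}\label{5.1}
\E e^{qW(r)}\le e^{a\rho}\Big(1+\frac{qr^2}\rho\Big)^{d/2}\,\E e^{q\psi(rg)} .
\end{equation}

It remains to choose $a$. We have $q\psi=\sup_{\tau>0}(q\varphi^\tau-a\tau)$, and $\varphi^\tau$ increases with $\tau$. Hence,
\begin{equation}\label{5.2}
\E e^{q\psi(rg)}\le\int_0^\infty a\,e^{F(r,\tau)-a\tau}\,\D\tau .
\end{equation}
The function $\varphi^\tau(u)$ is jointly concave in $(u,\tau)$, so $F(r,\cdot)$ is concave by Pr\'ekopa's theorem. Let $p\ge0$ be its left derivative at $\rho$. For $\nu>1$, we have $\varphi^{\rho/\nu}\ge\nu\varphi^\rho$ because $\varphi\le0$, and thus $F(r,\rho/\nu)\ge\nu F(r,\rho)$ by Jensen's inequality. Letting $\nu\downarrow1$, we find that $p\rho\le-F(r,\rho)$.

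Now choose $a:=p+1/\rho$. Since $F(r,\tau)\le F(r,\rho)+p(\tau-\rho)$, the right side of (\ref{5.2}) is at most $(1+p\rho)e^{F(r,\rho)-p\rho}$. Inserting this into (\ref{5.1}), we obtain the assertion.
\end{proof}

\begin{proposition}\label{P5.1}
If $t\le T$ is $q$-balanced, then $\log\E e^{qW}\le R_q(t)+O(\log d)$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{L5.1} with $r^2=te^{2s}$ and $\rho=e^{2s}$, for $s\in\R$. Then $F(r,\rho)$ is equal to
$$ \Theta(s):=\log\E\exp\Big(q\sup_z\big\{\varphi(e^sz)-\tfrac12|z-\sqrt t\,g|^2\big\}\Big). $$
By Lemma \ref{L2.1} and Pr\'ekopa's theorem, $\Theta$ is concave, and $\Theta(0)=A_q(t)$ by (\ref{2.5}). Choosing $z=z(\sqrt t\,g)$ in the supremum and using Jensen's inequality, we get
$$ \Theta(s)\ge\Theta(0)+q\int\big(\varphi(e^sz)-\varphi(z)\big)\,\D\pi . $$
By (\ref{2.7}), the integrand is bounded in absolute value by $n|s|$, so the right side has derivative $q\bar\kappa$ at $s=0$. Since $\Theta$ is concave, it follows that $\Theta(s)\le A_q(t)+q\bar\kappa s$ for all $s$. Since $t$ is $q$-balanced, the concave function $\bar\kappa s-\frac d2\log(1+te^{2s})$ is maximal at $s=0$. Therefore,
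$$ \Theta(s)+\frac d2\log(1+qt)-\frac{qd}2\log(1+r^2)\le R_q(t). $$
For $x\le0$ we have $(1-x)e^x\le(1+d^2)(e^x+e^{-d^2})$, and $R_q(t)\ge-Cd$ by (\ref{3.2}). Thus Lemma \ref{L5.1} gives
\begin{equation}\label{5.3}
(1+r^2)^{-qd/2}\,\E e^{qW(r)}\le Cd^2e^{R_q(t)}\qquad\mbox{for all }r>0 .
\end{equation}

Define $r_j>0$ by $1+r_j^2=e^{j/d}$. Since $\varphi\le0$ and $\varphi$ increases along rays,
$$ W\le\max\Big\{-\frac{d^2}2,\ \frac12+\max_{1\le j\le d^2}\Big(W(r_j)-\frac d2\log(1+r_j^2)\Big)\Big\}. $$
Summing (\ref{5.3}) over these $d^2$ radii completes the proof.
\end{proof}

\section{A weighted count of critical points}\label{sec6}

For the lower bound, we construct an event ${\mathcal E}$ on which $W$ is nearly constant, and we estimate $\E Z{\bf 1}_{\mathcal E}$. The event prescribes the type of a critical point of $\varphi(G\,\cdot)$ on a sphere. There is at most one critical point, so the Kac--Rice formula, which counts critical points, gives this expectation exactly. By (\ref{2.13}), the critical point determines $W$. Proposition \ref{P4.1} will then prevent $Z$ from being much larger than $e^W$ on ${\mathcal E}$, and this is what converts the first moment into a moment of order $q$.

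\begin{proposition}\label{P6.1}
Let $q\ge0$, let $t\le T$ be $q$-balanced, and put
$$ w:=\int\log f\,\D\pi+\frac J2-\frac d2\log(1+t). $$
Then $|w|\le Cd$, and there is an event ${\mathcal E}$ such that $|W-w|\le C\sqrt d$ on ${\mathcal E}$ and
\begin{equation}\label{6.1}
\E Z{\bf 1}_{\mathcal E}\ge\exp\big(R_q(t)+(1-q)w-C\sqrt d\,\big).
\end{equation}
\end{proposition}

\begin{proof}
The bound for $w$ follows from Lemma \ref{L3.2}. Let $U$ be the set from that lemma. We note that $c/d\le t\le T$, so that fixed powers of $t$ and $d$ can be absorbed into factors $e^{O(\sqrt d)}$. For $u\in U$ we have
\begin{equation}\label{6.2}
\frac{\kappa}{t}=\frac d{1+t}+O(\sqrt d),\qquad\frac{|\ell|^2}t=\frac d{1+qt}+O(\sqrt d),\qquad\varphi(z)-\frac d2\log(1+t)=w+O(\sqrt d).
\end{equation}

\smallskip\noindent\emph{The event.}
Consider the function $h(\theta):=\varphi(\sqrt t\,G\theta)$ on the open set of all $\theta\in\Sd$ with $G\theta\in{\rm int}\,K$. With $z=\sqrt t\,G\theta$, the point $\theta$ is critical if and only if
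\begin{equation}\label{6.3}
\sqrt t\,G^\top\ell=\kappa\,\theta .
\end{equation}
In that case, concavity gives $h(\theta')\le h(\theta)+\kappa\ip{\theta}{\theta'-\theta}<h(\theta)$ for all $\theta'\ne\theta$. So there is at most one critical point. Let ${\mathcal E}$ be the event that a critical point exists and has $z\in z(U)$.

On ${\mathcal E}$, the choice $m=\sqrt t\,\theta$ shows that $W\ge w-C\sqrt d$. For any $m\ne0$, equation (\ref{6.3}) gives $\ip{\ell}{Gm}\le\kappa|m|/\sqrt t$. From (\ref{2.13}) with $e^s=|m|/\sqrt t$ we get
$$ W\le\varphi(z)+\sup_{\tau>0}\Big\{\frac\kappa2\log\frac\tau t-\frac d2\log(1+\tau)\Big\}. $$
The supremum is attained at $\tau=\kappa/(d-\kappa)=t(1+O(d^{-1/2}))$. Hence $W\le w+C\sqrt d$.

\smallskip\noindent\emph{The Kac--Rice formula.}
The distribution of $G$ and the value of $Z$ are invariant under rotations of $\R^d$. So it suffices to examine $\theta=e_1$. Write $G=(z/\sqrt t,G_1)$, where $G_1$ has $d-1$ columns. The spherical gradient of $h$ at $e_1$ is $\sqrt t\,G_1^\top\ell$, and its spherical Hessian is $-(\kappa I+tG_1^\top HG_1)$. Given $z$, the gradient is Gaussian with covariance matrix $t|\ell|^2I_{d-1}$. The Kac--Rice formula thus reads
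\begin{equation}\label{6.4}
\E Z{\bf 1}_{\mathcal E}=\omega_d\int_{z(U)}\frac{t^{-n/2}\phi_n(z/\sqrt t)}{(2\pi t|\ell|^2)^{(d-1)/2}}\;\E\big[Z\det(\kappa I+tG_1^\top HG_1)\big]\,\D z .
\end{equation}
In the inner expectation, $z$ is fixed, and the columns of $G_1$ are independent standard Gaussian vectors in $\ell^\perp$. No Gaussian property of $h$ is needed here. Since $\ell\ne0$, the pairs $(G,\theta)$ satisfying (\ref{6.3}) form a smooth manifold, and (\ref{6.4}) is the coarea formula for its two projections; see \cite[Sec.~13.2]{BCSS98}.

\smallskip\noindent\emph{The solid angle.}
We parametrize a hemisphere by the directions of the vectors $(\sqrt t,y)$, $y\in\R^{d-1}$. The area element is $\sqrt t\,(t+|y|^2)^{-d/2}\D y$, and $G(\sqrt t,y)=z+G_1y$. If $y$ is uniformly distributed in the unit ball of $\R^{d-1}$, it follows that
$$ Z\ge d^{-C}(1+t)^{-d/2}\,\Prob_y(z+G_1y\in K). $$
For fixed $y$, we may rotate $\R^{d-1}$ so that $y$ is a positive multiple of the first basis vector. Write $G_1=(\xi,G_2)$, where $G_2$ has $k:=d-2$ columns. By convexity, $z+\xi\in K$ implies $z+G_1y\in K$. Further,
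$$ \det(\kappa I+tG_1^\top HG_1)\ge\kappa\det(\kappa I+tG_2^\top HG_2), $$
and $G_2$ is independent of $\xi$.

By (\ref{2.6}), the marginal of $p_z$ in the direction of $\ell$ has at $0$ the density $(2\pi)^{-1/2}e^{-\varphi(z)}\Prob(z+\xi\in K)$. By (\ref{2.2}), this density is at least $(2\pi e)^{-1/2}$. So $\Prob(z+\xi\in K)\ge e^{\varphi(z)-1/2}$. With (\ref{6.2}), we conclude that
\begin{equation}\label{6.5}
\E\big[Z\det(\kappa I+tG_1^\top HG_1)\big]\ge e^{w-C\sqrt d}\;\E\det(\kappa I+tG_2^\top HG_2).
\end{equation}

\smallskip\noindent\emph{The determinant.}
Let $H'$ be the restriction of the quadratic form $H$ to $\ell^\perp$. Denote its eigenvalues by $h_i$ and their elementary symmetric functions by ${\sf e}_j$. Let $N$ be a sum of independent Bernoulli variables with means $h_i/(1+h_i)$, so that ${\sf e}_j=\det(I+H')\,\Prob(N=j)$. By the Cauchy--Binet formula,
\begin{align*}
\E\det(\kappa I+tG_2^\top HG_2)&=\sum_{j=0}^k\frac{k!}{(k-j)!}\,\kappa^{k-j}t^j\,{\sf e}_j\\
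&=t^kk!\,\det(I+H')\;\E\Big[\frac{(\kappa/t)^{k-N}}{(k-N)!}{\bf 1}\{N\le k\}\Big].
\end{align*}
We have $\tr H(I+H)^{-1}=\tr(I-\Sigma)=\kappa$. By eigenvalue interlacing, $\kappa-1\le\E N\le\kappa$, and hence $\Var N\le\kappa$. By (\ref{6.2}), with probability at least $1/2$, both $k-N$ and $\kappa/t$ are equal to $d/(1+t)+O(\sqrt d)$. Stirling's formula shows that the last expectation is at least $\exp(d/(1+t)-C\sqrt d)$.

The cofactor formula and (\ref{2.9}) give
$$ \det(I+H')=\det(I+H)\frac{\ip{\ell}{\Sigma\ell}}{|\ell|^2}\ge\det(I+H)\frac{\kappa^2}{Cd\,|\ell|^2}\ge ct\det(I+H). $$
Altogether,
\begin{equation}\label{6.6}
\E\det(\kappa I+tG_2^\top HG_2)\ge\Big(\frac{td}e\Big)^d\exp\Big(\frac d{1+t}-C\sqrt d\Big)\det(I+H).
\end{equation}

\smallskip\noindent\emph{Conclusion.}
We insert (\ref{6.5}) and (\ref{6.6}) into (\ref{6.4}) and substitute $z=z(u)$. The determinant is absorbed by the substitution, since $\det(I+H)\,\D z=\D u$. By (\ref{6.2}),
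$$ \omega_d\,(2\pi t|\ell|^2)^{-(d-1)/2}\Big(\frac{td}e\Big)^d=\exp\Big(\frac d2\log(1+qt)-\frac d2+O(\sqrt d)\Big), $$
$$ \frac{|z|^2-|u|^2}{2t}=\frac{2\kappa-|\ell|^2}{2t}=\frac d{1+t}-\frac d{2(1+qt)}+O(\sqrt d). $$
Since $d-d/(1+qt)=qJ$, we arrive at
$$ \E Z{\bf 1}_{\mathcal E}\ge\exp\Big(w+\frac d2\log(1+qt)-\frac{qJ}2-C\sqrt d\Big)\,\Prob(\sqrt t\,g\in U). $$
Finally,
$$ \Prob(\sqrt t\,g\in U)=e^{A_q(t)}\int_Uf^{-q}\,\D\pi\ge\exp\Big(A_q(t)-q\int\log f\,\D\pi-C\sqrt d\Big). $$
By the definitions of $R_q$ and $w$, the last two estimates give (\ref{6.1}).
\end{proof}

\section{Moments of all orders}\label{sec7}

We now combine the preceding results. Let $q>0$, let $t\le T$ be $q$-balanced, and let $\eps>0$. By Propositions \ref{P4.1} and \ref{P5.1}, and since $Z\le1$,
$$ \E Z^q\le e^{q\eps d+R_q(t)+O(\log d)}+e^{-qLd}+e^{-Ld}. $$
As $R_q(t)\ge-Cd$, the last two terms are negligible if $L$ is large. Hence $\log\E Z^q\le R_q(t)+o(d)$.

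For the opposite inequality, take $w$ and ${\mathcal E}$ from Proposition \ref{P6.1}. Both $e^w$ and the right side of (\ref{6.1}) are at least $e^{-Cd}$. We remove from ${\mathcal E}$ the exceptional event of Proposition \ref{P4.1}, with $L$ large. For large $d$, this leaves an event ${\mathcal E}'$ such that
\begin{equation}\label{7.1}
Z\le e^{w+2\eps d}\ \mbox{ on }{\mathcal E}',\qquad\E Z{\bf 1}_{{\mathcal E}'}\ge e^{R_q(t)+(1-q)w-C\sqrt d}.
\end{equation}
This step is also valid for $q=0$. If $0<q\le1$, it follows that
$$ \E Z^q\ge e^{(q-1)(w+2\eps d)}\,\E Z{\bf 1}_{{\mathcal E}'}\ge e^{R_q(t)-2\eps d-C\sqrt d}. $$
If $q>1$, Markov's inequality and Proposition \ref{P5.1} give $\Prob({\mathcal E})\le e^{R_q(t)-qw+C\sqrt d}$. Then H\"older's inequality and (\ref{6.1}) yield
$$ \E Z^q\ge(\E Z{\bf 1}_{\mathcal E})^q\,\Prob({\mathcal E})^{1-q}\ge e^{R_q(t)-C\sqrt d}. $$
Together with Lemma \ref{L3.1}, this proves our main result. (For $q=1$, both $\log\E Z$ and $R_1$ are equal to $\log V_n(K)$.)

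\begin{theorem}\label{T7.1}
Let $B>0$ and $q>0$ be fixed. As $d\to\infty$, uniformly for all $n\le Bd$ and all closed convex cones $K\subsetneq\R^n$ with $V_n(K)\ge e^{-Bd}$,
$$ \log\E V_d(G^{-1}K)^q=o(d)+\left\{\begin{array}{ll}\min_{t\ge0}R_q(t),&q\le1,\\[1mm]\max_{t\ge0}R_q(t),&q\ge1,\end{array}\right. $$
where
$$ R_q(t)=\log\E\gamma_n(K-\sqrt t\,g)^q+\frac d2\log\frac{1+qt}{(1+t)^q}. $$
Moreover, for fixed $T$, the left side equals $R_q(t)+o(d)$ for every $q$-balanced $t\le T$.
\end{theorem}

We apply this to conical tessellations. Let $\Phi$ be the standard normal distribution function and $g_0$ a standard normal variable. For $\alpha,q>0$ put
$$ \lambda_\alpha(q,t):=\alpha\log\big(2\,\E\Phi(\sqrt t\,g_0)^q\big)+\frac12\log\frac{1+qt}{(1+t)^q}. $$
Let $\tau_\alpha(q)$ be the minimum of $\lambda_\alpha(q,\cdot)$ over $t\ge0$ if $q\le1$, and the maximum if $q\ge1$. By Stirling's formula, if $n/d\to\alpha$, then $d^{-1}\log C(n,d)$ tends to
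$$ c_\alpha:=\left\{\begin{array}{ll}\alpha\log2,&\alpha\le2,\\[1mm]\alpha\log\alpha-(\alpha-1)\log(\alpha-1),&\alpha\ge2.\end{array}\right. $$

\begin{corollary}\label{C7.1}
Let $d\to\infty$ and $n/d\to\alpha\in(0,\infty)$. For every $q>0$, the isotropic Schl\"afli cone satisfies
\begin{equation}\label{7.2}
\frac1d\log\E V_d(S_n)^q\to\tau_\alpha(q)-c_\alpha .
\end{equation}
The function $\tau_\alpha$ is differentiable on $(0,\infty)$. For $a=\tau_\alpha'(q)$ and every $\eps>0$,
\begin{equation}\label{7.3}
\limsup_{d\to\infty}\Big|\frac1d\log\Prob\Big(\Big|\frac1d\log V_d(S_n)-a\Big|\le\eps\Big)-\big(\tau_\alpha(q)-qa-c_\alpha\big)\Big|\le q\eps .
\end{equation}
\end{corollary}

\begin{proof}
For $K=\R^n_+$ we have $V_n(K)=2^{-n}$ and $A_q(t)=n\log\E\Phi(\sqrt t\,g_0)^q$. The last logarithm is bounded uniformly in $t$. So (\ref{7.2}) follows from (\ref{3.1}) and Theorem \ref{T7.1}.

Let $q\ne1$. Denote by $j(t)$ the quantity $J$ for $K=\R_+$. By (\ref{3.4}), a number $t>0$ is a critical point of $\lambda_\alpha(q,\cdot)$ if and only if
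$$ \alpha=b(t):=\frac{t}{(1+qt)j(t)} . $$
The function $b$ is positive and real analytic on $(0,\infty)$, and it tends to $0$ as $t\to0$. If it were not injective, it would take some rational value $\alpha'$ at two points $t_1<t_2$. The last assertion of Theorem \ref{T7.1}, applied with $n=\alpha'd$, shows that $\lambda_{\alpha'}(q,\cdot)$ has the same value at all its critical points in $[t_1,t_2]$. Then this function is constant on $[t_1,t_2]$, and so is $b$, a contradiction. Thus the extremal point of $\lambda_\alpha(q,\cdot)$ is unique. It is locally bounded in $q$, hence continuous in $q$. It follows that $\tau_\alpha$ is differentiable at $q$.

For $q\ne1$ we also have $\tau_\alpha(q)/(q-1)=\max_t\lambda_\alpha(q,t)/(q-1)$. The function under the maximum extends continuously to $q=1$, and for $q\ge1/2$ it is at most $1-\frac12\log(1+t)$. So the maximum has a limit as $q\to1$. Since $\tau_\alpha(1)=0$, this gives the differentiability at $q=1$.

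Now weight the distribution of $S_n$ with $V_d^q$. By (\ref{7.2}) for exponents slightly larger and slightly smaller than $q$, and by Markov's inequality, $d^{-1}\log V_d$ converges to $a$ in probability under the weighted distributions. Removing the weight on the event in (\ref{7.3}) gives the assertion.
\end{proof}

For $q=2$ and $\cos x=t/(1+t)$, we have
$$ \lambda_\alpha(2,t)=\alpha\log(1-x/\pi)+\log\sin x . $$
Thus (\ref{7.2}) agrees with the exact formula of Hug and Schneider \cite[Sec.~5]{HS16}, which expresses $C(n,d)\,\E V_d(S_n)^2$ as $\frac{\omega_{d-1}}{\omega_d}\int_0^\pi(1-x/\pi)^n\sin^{d-2}x\,\D x$. For $\alpha>2$, the cone $G^{-1}\R^n_+$ is nontrivial only with exponentially small probability, so that Corollary \ref{C7.1} then concerns a range not covered by Gardner's formula.

\section{The typical solid angle}\label{sec8}

Let $K^\circ$ be the dual cone of $K$, consisting of all $\lambda$ with $\ip{\lambda}{x}\le0$ for $x\in K$. Its statistical dimension is $\delta(K^\circ)=\E{\rm dist}(g,K)^2$. If $\delta(K^\circ)\ge(1+\beta)d$ with some fixed $\beta>0$, then $G^{-1}K=\{0\}$ with probability tending to one, by \cite{ALMT14}. On the other side of this threshold we have the following.

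\begin{theorem}\label{T8.1}
Let $B,\beta,\eps>0$ be fixed. There is a constant $c>0$ such that, for all large $d$ and all closed convex cones $K\subsetneq\R^n$ with $n\le Bd$, $V_n(K)\ge e^{-Bd}$ and $\delta(K^\circ)\le(1-\beta)d$,
$$ \Prob\Big(\Big|\log V_d(G^{-1}K)-\min_{t\ge0}R_*(t)\Big|>\eps d\Big)\le e^{-cd}, $$
where $R_*(t)=\E\log\gamma_n(K-\sqrt t\,g)+\frac d2(t-\log(1+t))$.
\end{theorem}

The results of Section \ref{sec7} will give the lower bound only with probability $e^{-o(d)}$. To amplify this probability, we need to know that exchanging a few columns of $G$ has little effect on $Z$. For $S\subset\{1,\dots,d\}$, let $G_S$ be the matrix of the columns with indices in $S$, and put
$$ \psi_S(b):=\log\gamma_{d-|S|}(\{y:G_{S^c}\,y+b\in K\}),\qquad b\in\R^n . $$
This function is nonpositive, and it is concave by Pr\'ekopa's theorem. We fix $C_0=C_0(B)$ such that the operator norm satisfies $\Prob(\|G\|>C_0\sqrt d)\le e^{-d}$.

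\begin{lemma}\label{L8.1}
Under the assumptions of Theorem \ref{T8.1}, there are constants $\vartheta_0,c,C_1>0$, depending only on $B$ and $\beta$, with the following property. With probability at least $1-e^{-cd}$, we have $\|G\|\le C_0\sqrt d$, and all functions $\psi_S$ with $|S|\le\vartheta_0d$ are finite and $C_1$-Lipschitz on $\{|b|\le d/2\}$.
\end{lemma}

\begin{proof}
By Gordon's escape theorem \cite{Gor88}, for each $S$ and $s>0$,
$$ \min_{\lambda\in K^\circ,\,|\lambda|=1}|G_{S^c}^\top\lambda|\ge\sqrt{d-|S|-1}-\sqrt{\delta(K^\circ)}-s $$
with probability at least $1-e^{-s^2/2}$. If $\vartheta_0$ is small, a union bound shows that, with probability at least $1-e^{-cd}$, this minimum is at least $c\sqrt d$ for all $|S|\le\vartheta_0d$, and $\|G\|\le C_0\sqrt d$. We work on this event.

For every $b'\in\R^n$ there is a vector $y$ with $|y|\le r:=|b'|/(c\sqrt d)$ and $G_{S^c}y+b'\in K$. Otherwise, strict separation would give a unit vector $\lambda\in K^\circ$ with $r|G_{S^c}^\top\lambda|<\ip{\lambda}{b'}$, which is impossible.

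Let $z_0:=z(0)$, so that $|z_0|^2=\kappa(0)\le n$ and $\varphi(z_0)\ge\log V_n(K)$. Consider the symmetric convex set $K_0:=(K-z_0)\cap(z_0-K)$. By (\ref{2.2}) and (\ref{2.6}),
$$ (4\pi e)^{-n/2}\le(p_{z_0}*p_{z_0})(0)\le e^{-2\varphi(z_0)}(2\pi)^{-n/2}\gamma_n(K_0). $$
Hence $\gamma_n(K_0)\ge e^{-Cd}$.

Now put $a:=C_0\sqrt d$, and let $|b|\le d$. Choose $y_0$ with $|y_0|\le C\sqrt d$ and $G_{S^c}y_0+b-az_0\in K$. Since $K+a(z_0+K_0)\subset K$, the set in the definition of $\psi_S(b)$ contains $y_0+D$, where $D:=\{y:G_{S^c}y\in aK_0\}$. The image of $\gamma_{d-|S|}$ under $G_{S^c}$ has covariance matrix at most $a^2I$. By Anderson's inequality \cite{And55}, $\gamma_{d-|S|}(D)\ge\gamma_n(K_0)$. Since $D$ is symmetric, translation by $y_0$ multiplies its measure by at least $e^{-|y_0|^2/2}$. Thus $-Cd\le\psi_S(b)\le0$ for $|b|\le d$. The Lipschitz bound follows from concavity.
\end{proof}

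\begin{proof}[Proof of Theorem \ref{T8.1}]
We first locate the minimum of $R_*$. The function $f$ increases in the directions of $K$, so $\ip{x}{\ell}\ge0$ for $x\in K$. Taking for $x$ the point of $K$ nearest to $u$, we get from (\ref{2.7}) that
$$ |\ell|^2=\kappa-\ip u\ell\le n+{\rm dist}(u,K)\,|\ell|, $$
and thus $|\ell|\le{\rm dist}(u,K)+\sqrt n$. For $q=0$, this gives $\sqrt J\le\sqrt{(1-\beta)dt}+\sqrt{Bd}$, so that $J<dt$ for $t\ge T=T(B,\beta)$. By (\ref{3.4}), the function $R_*$ attains its minimum at a $0$-balanced point $t\le T$. We fix this $t$. The number $w$ of Proposition \ref{P6.1}, for $q=0$, is equal to $R_*(t)$.

\smallskip\noindent\emph{Upper bound.}
By (\ref{2.1}), (\ref{2.7}) and (\ref{3.3}),
$$ \frac{\partial^2}{\partial q^2}A_q(t)=\Var_{\pi_{q,t}}\log f\le t(1+t)n\qquad\mbox{for all }q\ge0 . $$
Hence $R_q(t)\le qw+Cq^2d$, with $C$ independent of $q$. For fixed $q\in(0,1)$, Theorem \ref{T7.1} and Markov's inequality give
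$$ \Prob(\log Z>w+\eps d)\le\exp\big(-q\eps d+Cq^2d+o(d)\big). $$
This is at most $e^{-cd}$ if $q$ is small.

\smallskip\noindent\emph{Lower bound.}
We choose small positive numbers $\eta$, $\vartheta\le\vartheta_0$ and $\eps'$, in this order. Since $R_0=0$, the estimates (\ref{7.1}) with $q=0$ and with $\eps'$ in place of $\eps$ show that
$$ \Prob(Z\ge e^{w-\eps'd})\ge e^{-3\eps'd}. $$

Call $x\in\R^d$ \emph{spread} if $|x_S|\le\eta\sqrt d$ for all $|S|\le\vartheta d$. If $\vartheta$ is small in terms of $\eta$, a union bound shows that the spread vectors have $\gamma_d$-measure at least $3/4$. Let $D$ be a fixed cone with positive solid angle. A sample from $\gamma_d$ conditioned on $D$ becomes a standard Gaussian vector after an independent uniform rotation. So, with probability at least $1/2$, the spread vectors carry at least half of the Gaussian measure of the rotated cone.

Let ${\mathcal A}$ be the set of all matrices $G'$ with $\|G'\|\le C_0\sqrt d$ and
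$$ \gamma_d(\{x\mbox{ spread}:G'x\in K\})\ge\tfrac12e^{w-\eps'd}. $$
By rotation invariance, $\Prob(G\in{\mathcal A})\ge\frac12e^{-3\eps'd}-e^{-d}$. The columns of $G$ are independent. By concentration for the Hamming distance \cite[Prop.~2.1.1]{Tal95}, the probability that $G$ differs from every $G'\in{\mathcal A}$ in more than $\vartheta d$ columns is at most $e^{-\vartheta^2d}/\Prob(G\in{\mathcal A})$. This is at most $e^{-cd}$ if $\eps'\le\vartheta^2/6$.

Suppose, then, that $G$ agrees with some $G'\in{\mathcal A}$ outside a set $S$ with $|S|\le\vartheta d$, and that the event of Lemma \ref{L8.1} occurs. By Fubini's theorem and the definition of ${\mathcal A}$, there is a vector $x_S$ with $|x_S|\le\eta\sqrt d$ and
$$ \psi_S(G'_Sx_S)\ge w-\eps'd-1 . $$
For every $y\in\R^S$ with $|y|\le\eta\sqrt d$, both $G_Sy$ and $G'_Sx_S$ have length at most $C_0\eta d$, which we may assume to be at most $d/2$. These vectors $y$ have Gaussian measure at least $3/4$. Lemma \ref{L8.1} now gives
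$$ Z=\int e^{\psi_S(G_Sy)}\,\gamma_{|S|}(\D y)\ge\tfrac34\exp\big(w-\eps'd-1-2C_0C_1\eta d\big). $$
The right side exceeds $e^{w-\eps d}$ if $\eta$ and $\eps'$ are small and $d$ is large.
\end{proof}

For $K=\R^n_+$ we have $\delta(K^\circ)=n/2$, and Theorem \ref{T8.1} reduces to the zero-margin case of the theorem of Shcherbina and Tirozzi, for $n/d\to\alpha<2$. The cone of positive semidefinite $N\times N$ matrices has dimension $n=N(N+1)/2$, solid angle $e^{-O(n)}$, and also $\delta(K^\circ)=n/2$. So Theorem \ref{T7.1} gives all positive moments of the solid angle of a random spectrahedral cone for $n/d\to\alpha\in(0,\infty)$, and Theorem \ref{T8.1} gives its typical value for $\alpha<2$.

\begin{thebibliography}{99}

\bibitem{ALMT14} Amelunxen, D., Lotz, M., McCoy, M.B., Tropp, J.A., Living on the edge: phase transitions in convex programs with random data. \emph{Inf. Inference} {\bf 3} (2014), 224--294.

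\bibitem{And55} Anderson, T.W., The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} {\bf 6} (1955), 170--176.

\bibitem{BKMMZ19} Barbier, J., Krzakala, F., Macris, N., Miolane, L., Zdeborov\'a, L., Optimal errors and phase transitions in high-dimensional generalized linear models. \emph{Proc. Natl. Acad. Sci. USA} {\bf 116} (2019), 5451--5460.

\bibitem{BCSS98} Blum, L., Cucker, F., Shub, M., Smale, S., \emph{Complexity and Real Computation.} Springer, New York, 1998.

\bibitem{Bol19} Bolthausen, E., A Morita type proof of the replica-symmetric formula for SK. In: \emph{Statistical Mechanics of Classical and Disordered Systems}, Springer, Cham, 2019, pp. 63--93.

\bibitem{BL76} Brascamp, H.J., Lieb, E.H., On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} {\bf 22} (1976), 366--389.

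\bibitem{CE26} Chen, A.Y., El Alaoui, A., How abundant are good interpolators? arXiv:2606.06469 (2026).

\bibitem{CFM04} Cordero-Erausquin, D., Fradelizi, M., Maurey, B., The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \emph{J. Funct. Anal.} {\bf 214} (2004), 410--427.

\bibitem{CE67} Cover, T.M., Efron, B., Geometrical probability and random points on a hypersphere. \emph{Ann. Math. Statist.} {\bf 38} (1967), 213--220.

\bibitem{EW96} Engel, A., Weigt, M., Multifractal analysis of the coupling space of feedforward neural networks. \emph{Phys. Rev. E} {\bf 53} (1996), R2064--R2067.

\bibitem{FMM21} Fan, Z., Mei, S., Montanari, A., TAP free energy, spin glasses and variational inference. \emph{Ann. Probab.} {\bf 49} (2021), 1--45.

\bibitem{Fra97} Fradelizi, M., Sections of convex bodies through their centroid. \emph{Arch. Math.} {\bf 69} (1997), 515--522.

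\bibitem{Gar88} Gardner, E., The space of interactions in neural network models. \emph{J. Phys. A} {\bf 21} (1988), 257--270.

\bibitem{GKT22} Godland, T., Kabluchko, Z., Th\"ale, C., Random cones in high dimensions I: Donoho--Tanner and Cover--Efron cones. \emph{Discrete Anal.} (2022), Paper No. 5.

\bibitem{Gor85} Gordon, Y., Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.} {\bf 50} (1985), 265--289.

\bibitem{Gor88} Gordon, Y., On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. In: \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1317, Springer, Berlin, 1988, pp. 84--106.

\bibitem{HS16} Hug, D., Schneider, R., Random conical tessellations. \emph{Discrete Comput. Geom.} {\bf 56} (2016), 395--426.

\bibitem{HS22} Hug, D., Schneider, R., Threshold phenomena for random cones. \emph{Discrete Comput. Geom.} {\bf 67} (2022), 564--594.

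\bibitem{Kab26} Kabluchko, Z., Random polyhedral cones I: distributional results via Gale duality. arXiv:2602.08581 (2026).

\bibitem{KT21} Kabluchko, Z., Th\"ale, C., Faces in random great hypersphere tessellations. \emph{Electron. J. Probab.} {\bf 26} (2021); arXiv:2005.01055.

\bibitem{Mez89} M\'ezard, M., The space of interactions in neural networks: Gardner's computation with the cavity method. \emph{J. Phys. A} {\bf 22} (1989), 2181--2190.

\bibitem{MO94} Monasson, R., O'Kane, D., Domains of solutions and replica symmetry breaking in multilayer neural networks. \emph{Europhys. Lett.} {\bf 27} (1994), 85--90.

\bibitem{OAI26} OpenAI, The free energy of the spherical random perceptron. Preprint (2026), github.com/openai/math.

\bibitem{ST03} Shcherbina, M., Tirozzi, B., Rigorous solution of the Gardner problem. \emph{Comm. Math. Phys.} {\bf 234} (2003), 383--422.

\bibitem{Sto13} Stojnic, M., Another look at the Gardner problem. arXiv:1306.3979 (2013); Negative spherical perceptron. arXiv:1306.3980 (2013).

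\bibitem{Sub24} Subag, E., Free energy landscapes in spherical spin glasses. \emph{Duke Math. J.} {\bf 173} (2024), 1291--1357.

\bibitem{Tal95} Talagrand, M., Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 81} (1995), 73--205.

\bibitem{Tal11} Talagrand, M., \emph{Mean Field Models for Spin Glasses}, Vols. I and II. Springer, Berlin, 2011.

\bibitem{WE97} Weigt, M., Engel, A., Multifractality and percolation in the coupling space of perceptrons. \emph{Phys. Rev. E} {\bf 55} (1997), 4552--4560; arXiv:cond-mat/9608092.

\end{thebibliography}

\end{document}
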